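\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\Cot}{\mathrm{Cot}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\It}{\mathrm{It}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Dia}{(\diamondsuit)}

\begin{document}
\title{Countable direct sums and cotorsion dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E10, 16D90, 16E30, 03E75}
\keywords{left $n$-perfect ring, $n$-$\Sigma$-cotorsion module, countable direct sum, definable class, diamond principle}

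\begin{abstract}
We prove that a ring is left $n$-perfect as soon as its modules of cotorsion dimension at most $n$ are closed under countable direct sums. The same criterion holds inside any definable class, and it also characterizes weakly $n$-$\Sigma$-cotorsion rings. Assuming $V=L$, one direct sum is enough: a module $M$ is $n$-$\Sigma$-cotorsion if and only if $M^{(\omega)}$ has cotorsion dimension at most $n$. We show that this last statement is independent of ZFC for every $n\geq0$. These results strengthen theorems of Cort\'es-Izurdiaga, Estrada and Fresneda, and of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek, which require direct sums of arbitrary size.
\end{abstract}
\maketitle

\section{Introduction}

Bass \cite{Bass} characterized left perfect rings by a descending chain condition, and his proof shows that perfectness is detected by countably presented flat modules. Guil Asensio and Herzog \cite{GH} later proved that a ring is left perfect when its cotorsion modules are closed under direct sums. \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem~3.3]{SS} found a counterpart for a single module: if all direct sums of copies of $M$ are cotorsion, then so is every module in the definable closure $\langle M\rangle$.

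Cort\'es-Izurdiaga, Estrada and Fresneda \cite{CEF} carried both results over to the class $\Cot_n$ of modules of cotorsion dimension at most $n$. They call $M$ \emph{$n$-$\Sigma$-cotorsion} if $M^{(I)}\in\Cot_n$ for all sets $I$, and prove that then $\langle M\rangle\subseteq\Cot_n$ \cite[Theorem~3.6]{CEF}. Their main theorem \cite[Theorem~4.2]{CEF} describes the \emph{left $n$-perfect} rings, those whose flat left modules have projective dimension at most $n$. These are the rings for which $\Cot_n$ is closed under direct sums or, equivalently, for which ${}_RR$ is $n$-$\Sigma$-cotorsion. They also characterize the \emph{left weakly $n$-$\Sigma$-cotorsion} rings, whose injective left modules are $n$-$\Sigma$-cotorsion \cite[Theorem~5.1]{CEF}. Fresneda \cite{Fr} has since added characterizations of both classes by Gorenstein modules. In a related direction, Dai and Zhang \cite{DZ} pass from $M^{(\aleph_1)}$ to $\langle M\rangle$ for the vanishing of $\Ext^{\geq1}_R(A,-)$, provided that $A$ is strongly $\aleph_1$-presented.

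The purpose of this paper is to replace arbitrary direct sums by countable ones, with no restriction on the size of the ring or of the modules. For perfect rings this is possible because of Bass's theorem. For $n\geq1$, countably presented flat modules give no information, since they have projective dimension at most one. Our first result is nevertheless a theorem of ZFC (see Theorem~\ref{thm:rings}).

\medskip\noindent\textbf{Left $n$-perfect rings via countable direct sums.} For a ring $R$ and an integer $n\geq0$, the following are equivalent:
\begin{enumerate}
\item $R$ is left $n$-perfect.
\item $\Cot_n$ is closed under countable direct sums.
\item $N^{(\omega)}\in\Cot_n$ whenever $N\in\Cot_n$.
\end{enumerate}
\medskip

It follows from a result on modules (Theorem~\ref{thm:modules}). Let $\It(M)$ be the class of modules obtained from $M$ by finitely many applications of the operations $N\mapsto N^I$, for any set $I$, and $N\mapsto N^{(\omega)}$.

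\medskip\noindent\textbf{Countable tests for $n$-$\Sigma$-cotorsion modules.} For a module $M$ and an integer $n\geq0$, the following are equivalent:
\begin{enumerate}
\item $M$ is $n$-$\Sigma$-cotorsion.
\item $\langle M\rangle\subseteq\Cot_n$.
\item $\It(M)\subseteq\Cot_n$.
\end{enumerate}
If $V=L$, they are also equivalent to:
\begin{enumerate}[resume]
\item $M^{(\omega)}\in\Cot_n$.
\end{enumerate}
\medskip

Thus, if $V=L$, a ring is left $n$-perfect exactly when $R^{(\omega)}\in\Cot_n$, and left weakly $n$-$\Sigma$-cotorsion exactly when countable direct sums of injective modules lie in $\Cot_n$. The set-theoretic hypothesis cannot be removed (Section~\ref{sec:examples}).

\medskip\noindent\textbf{Countable direct sums of injective modules do not suffice in ZFC.} For each $n\geq0$, it is consistent that some commutative ring is not weakly $n$-$\Sigma$-cotorsion, although all its countable direct sums of injective modules lie in $\Cot_n$.
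\medskip

Our method also shows that countable direct sums suffice in the usual characterization of tilting classes (Corollary~\ref{cor:tilting}).

Section~\ref{sec:filt} adapts known deconstruction techniques to free complexes: the Hill lemma \cite{GT}, singular compactness \cite{Sh75,Ho}, and the treatment of countable presentations through Mittag-Leffler conditions \cite{Em,BH}. Complexes were already used to deconstruct flat modules relative to a $\Sigma$-cotorsion module by \v{S}\v{t}ov\'{\i}\v{c}ek \cite{St}. The known arguments at a regular cardinal $\kappa$ use a direct sum of $\kappa$ modules, as in \cite{EF}. The main new step is Lemma~\ref{lem:rank}, which replaces that sum by finitely many nested countable sums. Under $V=L$ we follow Shelah's diamond argument for the Whitehead problem \cite{Sh74}, but predict the supports of a splitting instead of its values. This is why no bound on $|M|$ is needed.

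\section{Preliminaries}

Rings have an identity, modules are left modules, and ``countable'' includes ``finite''. A module $N$ lies in $\Cot_n$ if and only if $\Ext_R^{n+1}(F,N)=0$ for all flat $F$. The class $\Cot_n$ is closed under products and contains the pure-injective modules, and $R$ is left $n$-perfect if and only if $\Cot_n$ contains all modules \cite{MD}. We write $PE(N)$ and $C(N)$ for the pure-injective and cotorsion envelopes of $N$; both contain $N$ as a pure submodule. The character module of $R_R$, denoted $R^+$, is an injective cogenerator.

A class is \emph{definable} if it is closed under products, direct limits and pure submodules. It is then closed under direct sums and pure-injective envelopes. The modules satisfying a given implication between pp-formulas form a definable class. See \cite[Section~3.4]{Pr} for these facts.

We use three facts about towers of abelian groups indexed by $\omega$.
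\begin{enumerate}[label=(T\arabic*)]
\item If $C$ is the inverse limit of a tower of surjections of cochain complexes $C_m$, there are exact sequences $0\to\varprojlim^1H^{j-1}(C_m)\to H^j(C)\to\varprojlim H^j(C_m)\to0$ \cite[Section~3.5]{We}.
\item A tower $(G_m)$ is Mittag-Leffler if and only if $\varprojlim^1G_m^{(\omega)}=0$ \cite{Em}. In that case $\varprojlim^1G_m=0$.
\item If $(G_m)$ is Mittag-Leffler and $\varprojlim G_m=0$, then each $G_a$ receives the zero map from some later $G_m$. Indeed, the stable images form a tower of surjections with zero limit.
\end{enumerate}

For set theory we refer to \cite{EM}. We write $\Dia$ for the assertion that $\diamondsuit_S$ holds for each stationary subset $S$ of each regular uncountable cardinal $\kappa$. It follows from $V=L$. We use it in the following form: if $E$ is the union of a continuous chain $(E^\alpha)_{\alpha<\kappa}$ of sets of cardinality $<\kappa$, there are maps $s_\alpha\colon E^\alpha\to\omega$, $\alpha\in S$, such that each $s\colon E\to\omega$ extends some $s_\alpha$. The \emph{bounding number} $\mathfrak b$ is the least size of a family of maps $\omega\to\omega$ that is not eventually dominated by a single map. For each $n$, the inequality $\mathfrak b>\aleph_n$ is consistent with ZFC.

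Finally, we fix some language for complexes. A \emph{cell complex} $X$ is a chain complex of free modules in degrees $j\geq0$, with chosen bases $X_j$. We identify $X$ with the disjoint union of the $X_j$, whose elements are its \emph{cells}. The \emph{faces} of a cell $y$ are the finitely many cells occurring in $\partial y$. A \emph{subcomplex} is a set of cells containing the faces of its members. Every cell lies in a finite subcomplex. For subcomplexes $W\subseteq Y$, the quotient $Y/W$ is a cell complex with set of cells $Y\setminus W$.

An $N$-valued $j$-cochain is a map $X_j\to N$. We write $d$ for the coboundary and $H^j(X,N)$ for the cohomology. Cochains of $Y/W$ are identified with cochains of $Y$ vanishing on $W$. A \emph{chain in $X$} is a continuous well-ordered increasing family $(X^\alpha)$ of subcomplexes with $X^0=\emptyset$ and union $X$. Its \emph{layers} are the complexes $X^{\alpha+1}/X^\alpha$. Part (2) below is Eklof's lemma.

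\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $H^{j+1}(Y/W,N)=0$, every $N$-valued $j$-cocycle of $W$ extends to a cocycle of $Y$.
\item If $H^j(L,N)=0$ for each layer $L$ of a chain in $X$, then $H^j(X,N)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Extend the cocycle by zero to a cochain $c$. Then $dc$ is a cocycle of $Y/W$, so $dc=db$ with $b$ vanishing on $W$. Take $c-b$.

(2) Given a cocycle $c$, we solve $df=c$ recursively along the chain. If $f$ is a solution on $X^\alpha$, extended by zero, then $c-df$ is a cocycle of $X^{\alpha+1}/X^\alpha$. It is a coboundary there, so $f$ can be corrected on that layer.
\end{proof}

\section{Filtrations of cell complexes}\label{sec:filt}

In this section and the next we fix a module $M$ and an integer $n\geq0$, and put $\D=\langle M\rangle$.

\begin{definition}
A \emph{$k$-filtration} of a cell complex is a chain whose layers $L$ are countable and satisfy $H^j(L,N)=0$ for all $j>k$ and all $N\in\D$. A subcomplex is \emph{saturated} if it is a union of layers.
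\end{definition}

Saturated subcomplexes are closed under unions and intersections. For infinite $\lambda$, any set of at most $\lambda$ cells lies in a saturated subcomplex of cardinality at most $\lambda$. If $W\subseteq Y$ are saturated, the layers contained in $Y\setminus W$ give a $k$-filtration of $Y/W$. Hence, by Lemma~\ref{lem:basic}(2), $H^j(Y/W,N)=0$ for $j>k$ and $N\in\D$.

\begin{lemma}\label{lem:quotient}
If a cell complex $Y$ and a subcomplex $W$ both have $k$-filtrations, then $Y/W$ has a $(k+1)$-filtration.
\end{lemma}
\begin{proof}
Call a subcomplex $V\subseteq Y$ good if $V$ is saturated in $Y$ and $V\cap W$ is saturated in $W$. Unions of good subcomplexes are good. Closing off in $\omega$ steps puts each cell in a countable good subcomplex. So $Y$ has a chain of good subcomplexes with countable layers. For each layer $L$, both $L$ and its subcomplex $L\cap W$ have $k$-filtrations. The long exact sequence gives $H^j(L/(L\cap W),N)=0$ for $j>k+1$ and $N\in\D$. These quotients are the layers of the induced chain in $Y/W$.
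\end{proof}

By a \emph{filtered complex} we mean a cell complex with a fixed $(n+1)$-filtration, to which the word ``saturated'' refers. Quotients $Y/W$ of saturated subcomplexes are filtered complexes in their turn. Unless stated otherwise, cocycles now have degree $n+1$. By Lemma~\ref{lem:basic}(1):
\begin{equation}\label{eq:ext}
\text{for saturated }W\subseteq Y\text{ and }N\in\D,\text{ every $N$-valued cocycle of $W$ extends to $Y$.}
\end{equation}

\begin{definition}
A \emph{reduction} of a filtered complex is an $n$-filtration consisting of saturated subcomplexes. A filtered complex is \emph{reducible} if it has a reduction. It is \emph{critical} if it is not reducible but all its saturated subcomplexes of smaller cardinality are.
\end{definition}

A complex that is not reducible has a critical saturated subcomplex: take a non-reducible one of least cardinality.

\begin{lemma}\label{lem:red}
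Let $X$ be a filtered complex and $V$ a saturated subcomplex.
\begin{enumerate}
\item If $X$ is reducible, so is $V$.
\item If $V$ is a union of layers of a reduction of $X$, then $X/V$ is reducible.
\item If $X$ has a chain of saturated subcomplexes with reducible layers, then $X$ is reducible.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), intersect a reduction with $V$. If $L$ is one of its layers and $N\in\D$, then $H^{n+1}(L\cap V,N)$ is a quotient of $H^{n+1}(L,N)=0$ by \eqref{eq:ext}. The higher groups vanish because $L\cap V$ is filtered. For (2), the remaining layers form a reduction of $X/V$. For (3), concatenate reductions.
\end{proof}

The singular case of the next lemma is an instance of Shelah's compactness theorem \cite{Sh75}. We give a proof along the lines of Hodges \cite{Ho}.

\begin{lemma}\label{lem:critical}
Let $X$ be critical of uncountable cardinality $\kappa$. Then $\kappa$ is regular. Moreover, there are a chain $(X^\alpha)_{\alpha<\kappa}$ in $X$ of saturated subcomplexes of cardinality $<\kappa$, and a stationary set $S\subseteq\kappa$ of limit ordinals, such that $L_\alpha=X^{\alpha+1}/X^\alpha$ is critical for all $\alpha\in S$.
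\end{lemma}
\begin{proof}
Suppose that $\kappa$ is singular. For infinite $\lambda<\kappa$, call a saturated $Y$ with $|Y|\leq\lambda$ \emph{$\lambda$-stable} if $Y'/Y$ is reducible for each saturated $Y'\supseteq Y$ with $|Y'|\leq\lambda$.

We claim that any set of at most $\lambda$ cells lies in a $\lambda$-stable subcomplex. Otherwise there is a continuous increasing family $(Y^\xi)_{\xi<\lambda^+}$ of saturated subcomplexes of size at most $\lambda$ with no $Y^{\xi+1}/Y^\xi$ reducible. Its union $Y$ has size at most $\lambda^+<\kappa$, so it has a reduction. Choose $\xi_0<\xi_1<\cdots$ such that each layer of this reduction meeting $Y^{\xi_m}$ lies in $Y^{\xi_{m+1}}$, and let $\xi=\sup_m\xi_m$. Then $Y^{\xi+1}/Y^\xi$ is reducible by Lemma~\ref{lem:red}(2) and (1). This contradiction proves the claim.

Let $\mu=\operatorname{cf}\kappa$, and let $(\kappa_i)_{i<\mu}$ be a continuous strictly increasing sequence of cardinals with $\kappa_0\geq\mu$ and supremum $\kappa$. By recursion on $m<\omega$ we choose, for all $i<\mu$, nonempty $\kappa_i$-stable subcomplexes $Y_i^0\subseteq Y_i^1\subseteq\cdots$, enumerations $Y_i^m=\{y^m_{i,\xi}\mid\xi<\kappa_i\}$, and reductions of $Y_i^m/Y_i^{m-1}$, where $Y_i^{-1}=\emptyset$. The claim allows us to arrange that the $Y_i^0$ cover $X$, and that $Y_i^{m+1}$ contains:
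\begin{enumerate}[label=(\roman*)]
\item the cells $y^m_{j,\xi}$ with $j<\mu$ and $\xi<\min(\kappa_i,\kappa_j)$;
\item every layer that meets $Y_i^m$ of the chosen reductions of $Y_{i+1}^l/Y_{i+1}^{l-1}$, for $l\leq m$.
\end{enumerate}
By (i), the subcomplexes $Y_i=\bigcup_mY_i^m$ form a continuous increasing family with union $X$. The complex $Y_0$ is reducible, since $|Y_0|<\kappa$. The subcomplexes $Y_i\cup Y_{i+1}^l$ induce a chain in $Y_{i+1}/Y_i$, whose layers are reducible by (ii) and Lemma~\ref{lem:red}(2). Applying Lemma~\ref{lem:red}(3) twice, we find that $X$ is reducible. So $\kappa$ must be regular.

Now write $X=\{x_\beta\mid\beta<\kappa\}$ and build the chain recursively. If $\alpha=\beta+1$, choose $X^{\alpha+1}$ containing $x_\beta$. Suppose that $\alpha$ is a limit and that $Y/X^\alpha$ is not reducible for some saturated $Y\supseteq X^\alpha$ of size $<\kappa$. Then choose $X^{\alpha+1}$ with $X^{\alpha+1}/X^\alpha$ critical, and put $\alpha$ in $S$. In the remaining cases let $X^{\alpha+1}=X^\alpha$. If a club $C$ of limit ordinals missed $S$, then $\emptyset$ and the $X^\alpha$, $\alpha\in C$, would form a chain with reducible layers. Hence $S$ is stationary.
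\end{proof}

The next lemma extends cocycles from the layers of a chain while keeping control of where they vanish.

\begin{lemma}\label{lem:glue}
Let $(X^\alpha)$ be a chain of saturated subcomplexes in a filtered complex $X$, with layers $L_\alpha$.
\begin{enumerate}
\item Let $u_\alpha$ be a cocycle of $L_\alpha$ with values in $N_\alpha\in\D$, for each $\alpha$. There is a cocycle $u$ of $X$ with values in $\bigoplus_\alpha N_\alpha$ whose $\alpha$-th component vanishes on $X^\alpha$ and agrees with $u_\alpha$ on $L_\alpha$.
\item There are finite sets $g(y)\subseteq X_{n+1}$, with $y\in g(y)$ for all $y\in X_{n+1}$, that have the following property. Every $M$-valued cocycle $c$ of a layer $L_\alpha$ extends to a cocycle $\tilde c$ of $X$ such that $\tilde c(y)=0$ whenever $c$ vanishes on $g(y)\cap L_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $u$ is defined on $X^\alpha$, with values in $\bigoplus_{\beta<\alpha}N_\beta\in\D$. Extend it to $X^{\alpha+1}$ by \eqref{eq:ext}, with values in the same module, and adjoin $u_\alpha$ as the $\alpha$-th component. At limits take unions.

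(2) Let $J_\alpha$ be the set of all $M$-valued cocycles of $L_\alpha$. For a finite set $G$ of $(n+1)$-cells of $L_\alpha$, put
\[
N_{\alpha,G}=\{(m_c)\in M^{J_\alpha}\mid m_c=0\text{ whenever $c$ vanishes on }G\}.
\]
This is a direct power of $M$. Hence the directed union $N_\alpha=\bigcup_GN_{\alpha,G}$ belongs to $\D$. The formula $u_\alpha(y)=(c(y))_{c\in J_\alpha}$ defines an $N_\alpha$-valued cocycle of $L_\alpha$. Take $u$ as in (1), and let $\tilde c$ be its coordinate indexed by $\alpha$ and $c$. Each of the finitely many nonzero components of $u(y)$ lies in some $N_{\alpha,G}$. Let $g(y)$ be the union of $\{y\}$ and of one such $G$ for each of these components.
\end{proof}

\begin{definition}
An $M$-valued cocycle $c$ of $X$ is \emph{obstructed over} a set $Z\subseteq X_n$ if there is a finite set $U\subseteq X_{n+1}$ such that no $M$-valued $n$-cochain $f$ vanishing on $Z$ satisfies $df=c$ on $U$. We call $U$ a \emph{witness}.
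\end{definition}

\begin{lemma}\label{lem:countable}
Let $X$ be a countable filtered complex that is not reducible. Then one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item Some $M$-valued cocycle is obstructed over $\emptyset$.
\item There is a finite set $D\subseteq X_n$ such that, for each finite $A\subseteq X_{n+1}$, some $M$-valued cocycle vanishing on $A$ is obstructed over $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that both fail. Write $X$ as an increasing union of finite subcomplexes $W^m$, $m<\omega$. Since $X$ is filtered, $H^{n+2}(X,M^{(\omega)})=0$. The functors $H^j(W^m,-)$ commute with direct sums, so (T1) and (T2) show that the tower $H^{n+1}(W^m,M)$ is Mittag-Leffler. As (a) fails, the surjection $H^{n+1}(X,M)\to\varprojlim H^{n+1}(W^m,M)$ is zero. By (T3), for each $a$ there is $m\geq a$ such that:
\begin{enumerate}[label=(\roman*)]
\item every $M$-valued $(n+1)$-cocycle of $W^m$ restricts to a coboundary on $W^a$.
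\end{enumerate}
As (b) fails, we may enlarge $m$ so that no cocycle of $X$ vanishing on $W^m_{n+1}$ is obstructed over $W^a_n$. Let $f$ be an $n$-cocycle of $W^m$, extended by zero to $X$. Then $df$ vanishes on $W^m$. So, for each $m'\geq m$, there is $f'$ vanishing on $W^a$ with $d(f-f')=0$ on $W^{m'}$. Therefore:
\begin{enumerate}[label=(\roman*),start=2]
\item for each $m'\geq m$, the restriction to $W^a$ of any $M$-valued $n$-cocycle of $W^m$ extends to a cocycle of $W^{m'}$.
\end{enumerate}
Statement (i), and statement (ii) for each fixed $m'$, are implications between pp-formulas. So they hold for every $N\in\D$ in place of $M$. By (i), $\varprojlim H^{n+1}(W^m,N)=0$. By (ii), the tower $H^n(W^m,N)$ is Mittag-Leffler. Thus $H^{n+1}(X,N)=0$ for all $N\in\D$, and $\emptyset\subseteq X$ is a reduction, a contradiction.
\end{proof}

\section{\texorpdfstring{$n$-$\Sigma$}{n-Sigma}-cotorsion modules}

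We now show that the cohomology of a critical complex is detected by countable direct sums. An \emph{exhaustion} of a set $E$ \emph{above} a subset $A$ is a sequence $A\subseteq A_0\subseteq A_1\subseteq\cdots$ with union $E$.

\begin{definition}
For a cell complex $X$ we define sets $\W_r(X)$, $r<\omega$, of pairs $(A,Z)$ with $A\subseteq X_{n+1}$ and $Z\subseteq X_n$.
\begin{itemize}
\item $(A,Z)\in\W_0(X)$ if some $M$-valued cocycle vanishing on $A$ is obstructed over $Z$.
\item $(A,Z)\in\W_{r+1}(X)$ if there is an exhaustion $(A_i)$ of $X_{n+1}$ above $A$ such that, for every exhaustion $(Z_i)$ of $X_n$ above $Z$, some pair $(A_i,Z_i)$ lies in $\W_r(X)$.
\end{itemize}
\end{definition}

One can think of $\W_r(X)$ as the positions from which the first player wins a game in $r$ rounds. Each round corresponds to one countable direct sum.

\begin{lemma}\label{lem:game}
Let $\Lambda$ be the power set of $X_n$. Put $M_0=M$ and $M_{r+1}=(M_r^\Lambda)^{(\omega)}$. If $(A,Z)\in\W_r(X)$, then some $M_r$-valued cocycle vanishing on $A$ is not the coboundary of any cochain vanishing on $Z$.
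\end{lemma}
\begin{proof}
The case $r=0$ is clear. Let $(A_i)$ be an exhaustion showing that $(A,Z)\in\W_{r+1}(X)$. For $i<\omega$ and $Z'\in\Lambda$ with $(A_i,Z')\in\W_r(X)$, let $c_{i,Z'}$ be an $M_r$-valued cocycle given by induction. For the other pairs put $c_{i,Z'}=0$. Each $(n+1)$-cell lies in almost all $A_i$, so $c=(c_{i,Z'})$ is a cocycle with values in $M_{r+1}$. It vanishes on $A$.

Suppose that $c=df$, where $f=(f_{i,Z'})$ vanishes on $Z$. The sets
\[
Z_i=\{z\in X_n\mid f_{j,Z'}(z)=0\text{ for all }j\geq i\text{ and all }Z'\in\Lambda\}
\]
form an exhaustion above $Z$. Choose $i$ with $(A_i,Z_i)\in\W_r(X)$. Then $c_{i,Z_i}=df_{i,Z_i}$ and $f_{i,Z_i}$ vanishes on $Z_i$, contrary to the choice of $c_{i,Z_i}$.
\end{proof}

\begin{lemma}\label{lem:rank}
If $X$ is critical, then $(\emptyset,\emptyset)\in\W_r(X)$ for some $r<\omega$.
\end{lemma}
\begin{proof}
We use induction on $|X|$. Let $X$ be countable. In case (a) of Lemma~\ref{lem:countable} we can take $r=0$. In case (b) we can take $r=1$: exhaust $X_{n+1}$ by finite sets, and note that any exhaustion of $X_n$ eventually contains $D$.

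Let $\kappa=|X|$ be uncountable. Take $(X^\alpha)$, $L_\alpha$ and $S$ from Lemma~\ref{lem:critical}, and $g$ from Lemma~\ref{lem:glue}(2). For $A\subseteq X_{n+1}$ put $A^g=\{y\mid g(y)\subseteq A\}$. Then $\emptyset^g=\emptyset$. Since the sets $g(y)$ are finite, an exhaustion $(A_i)$ above $A$ yields an exhaustion $(A_i^g)$ above $A^g$. We prove the following by induction on $r$.

\smallskip\noindent\emph{Claim.} If $S'=\{\alpha\in S\mid(A\cap L_\alpha,Z\cap L_\alpha)\in\W_r(L_\alpha)\}$ is stationary, then $(A^g,Z)\in\W_{r+1}(X)$.
\smallskip

Let $r=0$. For $\alpha\in S'$, choose a cocycle $c_\alpha$ of $L_\alpha$ that vanishes on $A\cap L_\alpha$ and is obstructed over $Z\cap L_\alpha$, with witness $U_\alpha$. Let $D_\alpha$ be the finite set of those faces of cells of $U_\alpha$ that lie in $X^\alpha$. If an $n$-cochain $f$ of $X$ vanishes on $D_\alpha$, then $df$ agrees on $U_\alpha$ with the coboundary of $f|_{L_\alpha}$ computed in $L_\alpha$. Hence $\tilde c_\alpha$ is obstructed over $Z\cup D_\alpha$. It also vanishes on $A^g$.

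By Fodor's lemma, there is $\beta<\kappa$ with $D_\alpha\subseteq X^\beta$ for stationarily many $\alpha\in S'$. As $X^\beta$ has fewer than $\kappa$ finite subsets, there are $\alpha_0<\alpha_1<\cdots$ in $S'$ with the same set $D_{\alpha_m}=D$. Put
\[
B_i=\{y\in X_{n+1}\mid\tilde c_{\alpha_m}(y)=0\text{ for all }m\geq i\}.
\]
Each $g(y)$ meets only finitely many layers, so $(B_i)$ is an exhaustion above $A^g$. Given an exhaustion $(Z_i)$ above $Z$, choose $i$ with $D\subseteq Z_i$. Then $\tilde c_{\alpha_i}$ shows that $(B_i,Z_i)\in\W_0(X)$.

Now let $r>0$. For each $\alpha\in S'$, choose an exhaustion $(A_{\alpha,i})_i$ of $(L_\alpha)_{n+1}$ showing that $(A\cap L_\alpha,Z\cap L_\alpha)\in\W_r(L_\alpha)$. For $\alpha\notin S'$ put $A_{\alpha,i}=(L_\alpha)_{n+1}$. The sets $A_i=\bigcup_\alpha A_{\alpha,i}$ form an exhaustion above $A$. Let $(Z_i)$ be an exhaustion above $Z$. For every $\alpha\in S'$ there is $i$ with
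\[
(A_i\cap L_\alpha,Z_i\cap L_\alpha)\in\W_{r-1}(L_\alpha).
\]
One value of $i$ works for stationarily many $\alpha$, and for this value $(A_i^g,Z_i)\in\W_r(X)$ by induction. So $(A_i^g)$ shows that $(A^g,Z)\in\W_{r+1}(X)$, and the claim is proved.

By the induction on cardinality, each $\alpha\in S$ has an $r$ with $(\emptyset,\emptyset)\in\W_r(L_\alpha)$. One value of $r$ works for stationarily many $\alpha$. The claim then gives $(\emptyset,\emptyset)\in\W_{r+1}(X)$.
\end{proof}

We turn to the single module $M^{(\omega)}$. For $x=(x_i)\in M^{(\omega)}$, let $\|x\|$ be the least $h$ such that $x_i=0$ for all $i\geq h$. An $M^{(\omega)}$-valued cocycle $b$ is \emph{bounded by} $t\colon X_{n+1}\to\omega$ if $\|b(y)\|\leq t(y)$ for all $y$. We call $X$ \emph{unbounded} if, for each $t$, some class in $H^{n+1}(X,M^{(\omega)})$ has no representative bounded by $t$. Such a class is nonzero.

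\begin{lemma}\label{lem:diamond}
Countable critical complexes are unbounded. If $\Dia$ holds, all critical complexes are unbounded.
\end{lemma}
\begin{proof}
Fix a critical $X$ and $t\colon X_{n+1}\to\omega$. Suppose first that $X$ is countable. In case (a) of Lemma~\ref{lem:countable}, take a cocycle obstructed over $\emptyset$, with witness $U$. Place it in a coordinate $i$ that exceeds all values of $t$ on $U$. The $i$-th coordinate of any cohomologous cocycle is nonzero somewhere on $U$, so that cocycle is not bounded by $t$.

In case (b), exhaust $X_{n+1}$ by finite sets $A_m$. Choose $c_m$ vanishing on $A_m$ and obstructed over $D$, with witness $U_m$. Choose $i_0<i_1<\cdots$ with $i_m$ exceeding all values of $t$ on $U_m$. Let $c$ be the $M^{(\omega)}$-valued cocycle with $c_m$ in coordinate $i_m$ and zero in the other coordinates. Suppose that $c-df$ is bounded by $t$. For large $m$, the coordinate $f_{i_m}$ vanishes on the finite set $D$. Also $c_m=df_{i_m}$ on $U_m$, which is a contradiction.

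Now assume $\Dia$, let $X$ be uncountable, and use induction on $|X|$. Take $(X^\alpha)$, $L_\alpha$ and $S$ from Lemma~\ref{lem:critical}, and take predictions $s_\alpha\colon X^\alpha_n\to\omega$ for $\alpha\in S$. We build an $M^{(\omega)}$-valued cocycle $c$ recursively. Given $c$ on $X^\alpha$, extend it to a cocycle $c_\alpha^0$ of $X^{\alpha+1}$ by \eqref{eq:ext}. If $\alpha\notin S$, keep this extension. If $\alpha\in S$, define a map $t_\alpha$ on the $(n+1)$-cells of $L_\alpha$ by
\[
t_\alpha(y)=\max\bigl(\{t(y),\|c^0_\alpha(y)\|\}\cup\{s_\alpha(z)\mid z\in X^\alpha\text{ is a face of }y\}\bigr).
\]
By induction, $L_\alpha$ has a cocycle $c'_\alpha$ that is not cohomologous to one bounded by $t_\alpha$. Put $c=c^0_\alpha+c'_\alpha$ on $X^{\alpha+1}$.

Suppose that $b=c-df$ is bounded by $t$. Choose $\alpha\in S$ with $\|f(z)\|=s_\alpha(z)$ for all $z\in X^\alpha_n$. On $X^{\alpha+1}$, write $f=f^0+f'$, with $f^0$ supported on $X^\alpha$ and $f'$ supported on $L_\alpha$. On the cells of $L_\alpha$ we have
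\[
c'_\alpha-df'=b-c^0_\alpha+df^0.
\]
The right-hand side is bounded by $t_\alpha$, contrary to the choice of $c'_\alpha$.
\end{proof}

We collect these lemmas in one statement. Case (A) is included so that the known result is recovered along the way; its proof is the argument of Eklof and Fuchs \cite{EF}.

\begin{proposition}\label{prop:reduction}
A cell complex $X$ with an $(n+1)$-filtration has an $n$-filtration in each of the following cases:
\begin{enumerate}[label=(\Alph*)]
\item $H^{n+1}(X,M^{(I)})=0$ for all sets $I$.
\item $H^{n+1}(X,N)=0$ for all $N\in\It(M)$.
\item $\Dia$ holds and $H^{n+1}(X,M^{(\omega)})=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $X$ is not reducible. By \eqref{eq:ext}, each hypothesis passes to saturated subcomplexes, so we may assume that $X$ is critical. Then (B) contradicts Lemmas~\ref{lem:rank} and~\ref{lem:game}, and (C) contradicts Lemma~\ref{lem:diamond}.

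We show by induction on $|X|$ that (A) also fails for critical $X$. The countable case follows from Lemma~\ref{lem:diamond}. Otherwise use the notation of Lemma~\ref{lem:critical}. For $\alpha\in S$, choose a cocycle $u_\alpha$ of $L_\alpha$ that is not a coboundary, with values in a direct sum $N_\alpha$ of copies of $M$. Put $N_\alpha=0$ for $\alpha\notin S$, and take $u$ from Lemma~\ref{lem:glue}(1). If $u=df$, then $f(X^\alpha_n)\subseteq\bigoplus_{\beta<\alpha}N_\beta$ for all $\alpha$ in a club. For such an $\alpha\in S$, the $\alpha$-th component of $f$ exhibits $u_\alpha$ as a coboundary in $L_\alpha$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:modules}
Let $M$ be a module over any ring, and let $n\geq0$. The following are equivalent:
\begin{enumerate}
\item $M$ is $n$-$\Sigma$-cotorsion.
\item $\langle M\rangle\subseteq\Cot_n$.
\item $\It(M)\subseteq\Cot_n$.
\end{enumerate}
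If $\Dia$ holds, they are also equivalent to:
\begin{enumerate}[resume]
\item $M^{(\omega)}\in\Cot_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (2) implies the others. Assume (1), or (3), or (4) together with $\Dia$. The induction that follows is modelled on Jensen's \cite[Proposition~6]{J70}.

Let $(F_i)_{i\in I}$ be a direct system of finitely generated free modules over a directed poset. The flat module $F=\varinjlim F_i$ has the standard free resolution $X(I)$, whose term of degree $j$ is $\bigoplus_{i_0<\dots<i_j}F_{i_0}$ \cite{J72}. Choosing bases of the $F_i$ makes it a cell complex. For a directed subset $J\subseteq I$, the resolution $X(J)$ of $\varinjlim_JF_i$ is a subcomplex. Since $H^j(X(I),N)=\Ext_R^j(F,N)$, one of the hypotheses of Proposition~\ref{prop:reduction} holds for every such complex.

We prove by induction on $|I|$ that $X(I)$ has an $n$-filtration. By the proposition, it is enough to find an $(n+1)$-filtration. If $I$ is countable, then $X(I)$ is countable and $F$ has projective dimension at most one, so $\emptyset\subseteq X(I)$ is such a filtration. If $I$ is uncountable, write it as the union of a continuous chain of directed subsets $I^\alpha$ of smaller cardinality, with $I^0=\emptyset$. By induction and Lemma~\ref{lem:quotient}, each $X(I^{\alpha+1})/X(I^\alpha)$ has an $(n+1)$-filtration. Concatenating these gives one for $X(I)$.

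Hence $\Ext_R^{n+1}(F,N)=0$ for all $N\in\langle M\rangle$, by Lemma~\ref{lem:basic}(2). By Lazard's theorem every flat module $F$ arises in this way, so (2) holds.
\end{proof}

\begin{corollary}\label{cor:definable}
A definable class $\mathcal E$ is contained in $\Cot_n$ if and only if $N^{(\omega)}\in\Cot_n$ for every $N\in\mathcal E\cap\Cot_n$.
\end{corollary}
\begin{proof}
Necessity is clear. For sufficiency, let $T\in\mathcal E$ and $M=PE(T)$. The class $\mathcal E\cap\Cot_n$ contains $M$ and is closed under the two operations that define $\It(M)$. By Theorem~\ref{thm:modules}, $T\in\langle M\rangle\subseteq\Cot_n$.
\end{proof}

Proposition~\ref{prop:reduction} also applies to bounded resolutions. When the projective dimensions are bounded and all direct sums are allowed, the classes in the next corollary are the tilting classes \cite{AC}, and their definability is known \cite{BH,BS}.

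\begin{corollary}\label{cor:tilting}
Let $\mathcal S$ be a class of modules of finite projective dimension, and let $\mathcal B$ consist of the modules $N$ with $\Ext_R^j(A,N)=0$ for all $A\in\mathcal S$ and $j\geq1$. If $\mathcal B$ is closed under countable direct sums, then it is definable. In particular, it is closed under all direct sums.
\end{corollary}
\begin{proof}
Let $M\in\mathcal B$, so that $\It(M)\subseteq\mathcal B$. By Eilenberg's trick, any $A\in\mathcal S$ has a free resolution $X$ of some finite length $k$. Any chain in $X$ with finite layers is a $k$-filtration. Applying Proposition~\ref{prop:reduction}(B) for $n=k-1,\dots,0$, we obtain a $0$-filtration. Thus $\langle M\rangle\subseteq\mathcal B$. Every set of modules in $\mathcal B$ lies in the definable closure of its product, which belongs to $\mathcal B$. So $\mathcal B$ is definable.
\end{proof}

\section{\texorpdfstring{$n$-$\Sigma$}{n-Sigma}-cotorsion rings}

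We can now sharpen \cite[Theorem~4.2]{CEF}. From that theorem we use only that $R$ is left $n$-perfect if ${}_RR$ is $n$-$\Sigma$-cotorsion.

\begin{theorem}\label{thm:rings}
For a ring $R$ and an integer $n\geq0$, the following are equivalent:
\begin{enumerate}
\item $R$ is left $n$-perfect.
\item $\Cot_n$ is closed under countable direct limits.
\item $\Cot_n$ is closed under countable direct sums.
\item $N^{(\omega)}\in\Cot_n$ whenever $N\in\Cot_n$.
\item $\It(R)\subseteq\Cot_n$.
\end{enumerate}
If $\Dia$ holds, they are also equivalent to each of the following:
\begin{enumerate}[resume]
\item Countable direct limits of cotorsion modules belong to $\Cot_n$.
\item Countable direct sums of pure-injective modules belong to $\Cot_n$.
\item $PE(R)^{(\omega)}\in\Cot_n$.
\item $C(R)^{(\omega)}\in\Cot_n$.
\item $R^{(\omega)}\in\Cot_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (1) all modules lie in $\Cot_n$, so the other conditions hold. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) and (6)$\Rightarrow$(7)$\Rightarrow$(8) are clear. Corollary~\ref{cor:definable}, applied to the class of all modules, gives (4)$\Rightarrow$(1).

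Assume (5), or assume $\Dia$ and one of (8)--(10). Theorem~\ref{thm:modules} gives $\langle M\rangle\subseteq\Cot_n$ for one of the modules $M=R$, $PE(R)$, $C(R)$. In each case $R$ is a pure submodule of $M$, so all free modules lie in $\Cot_n$. Hence (1) holds.
\end{proof}

\section{Weakly \texorpdfstring{$n$-$\Sigma$}{n-Sigma}-cotorsion rings}

The same arguments sharpen \cite[Theorem~5.1]{CEF}.

\begin{theorem}\label{thm:weak}
For a ring $R$ and an integer $n\geq0$, the following are equivalent:
\begin{enumerate}
\item $R$ is left weakly $n$-$\Sigma$-cotorsion.
\item Every FP-injective module belongs to $\Cot_n$.
\item The class of FP-injective modules in $\Cot_n$ is closed under countable direct sums.
\item $\It(R^+)\subseteq\Cot_n$.
\end{enumerate}
If $\Dia$ holds, they are also equivalent to each of the following:
\begin{enumerate}[resume]
\item Countable direct sums of injective modules belong to $\Cot_n$.
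\item $(R^+)^{(\omega)}\in\Cot_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The FP-injective modules are the pure submodules of injective modules, so they lie in $\langle R^+\rangle$. They are closed under products and direct sums. Hence (2) implies (1), (3) and (5), while (3)$\Rightarrow$(4) and (5)$\Rightarrow$(6). By Theorem~\ref{thm:modules} for $M=R^+$, condition (2) follows from (1), from (4), and from (6) together with $\Dia$.
\end{proof}

The case $n=0$ reads as follows.

\begin{corollary}
A ring is left weakly $\Sigma$-cotorsion if and only if every countable direct sum of FP-injective cotorsion modules is cotorsion. Under $\Dia$, it is enough that $(R^+)^{(\omega)}$ be cotorsion.
\end{corollary}

\subsection{The diamond principle cannot be omitted}\label{sec:examples}

Over a von Neumann regular ring all modules are flat. So cotorsion dimension equals injective dimension, and the ring is left $n$-perfect exactly when its left global dimension is at most $n$.

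For $n\geq1$, let $P_n=\prod_{j=0}^n(\omega_j\cup\{\infty\})$, where each factor is the one-point compactification of the discrete set $\omega_j$. The next proposition applies, for instance, to the ring of continuous maps $P_n\to\mathbb F_2$. The counting argument in part (1) is that of Kuratowski \cite{Ku}.

\begin{proposition}\label{prop:plank}
Let $n\geq1$. Let $R$ be a commutative von Neumann regular ring whose idempotents form the Boolean algebra of clopen subsets of $P_n$.
\begin{enumerate}
\item Some direct sum of injective modules has injective dimension greater than $n$.
\item If $\mathfrak b>\aleph_n$, every countable direct sum of injective modules has injective dimension at most $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\alpha<\omega_j$, let $e_{j,\alpha}$ be the idempotent corresponding to $\{x\mid x_j=\alpha\}$. Put $I_j=\bigoplus_\alpha Re_{j,\alpha}$, a projective ideal. The simple modules correspond to the points $x\in P_n$. The one at $x$ is the tensor product over $j$ of the modules $Re_{j,x_j}$ (if $x_j\neq\infty$) and $R/I_j$ (if $x_j=\infty$). Tensoring the resolutions $I_j\to R$ gives a projective resolution of it, whose length is the number of $j$ with $x_j=\infty$.

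Every module has a finite filtration with semisimple factors, obtained by using the submodules $I_jT\subseteq T$ for $j=0,\dots,n$ in succession. Therefore $N$ has injective dimension at most $n$ if and only if $\Ext^{n+1}_R(k,N)=0$, where $k=R/\sum_jI_j$.

Put $\Pi=\omega_0\times\dots\times\omega_n$, and $e_p=\prod_je_{j,p_j}$ for $p\in\Pi$. A \emph{$j$-line} is a subset of $\Pi$ obtained by fixing all coordinates except the $j$-th. The last two terms of the resolution of $k$ give
\[
\Ext^{n+1}_R(k,N)\cong\Bigl(\prod_{p\in\Pi}e_pN\Bigr)\Big/(V_0+\dots+V_n).
\]
Here $V_j$ consists of the families $(c_p)$ such that, for each $j$-line $\ell$, some $v\in N$ satisfies $c_p=e_pv$ for all $p\in\ell$.

(1) Each $Re_p$ is a field and a direct factor of $R$, hence an injective module. Let $N=\bigoplus_pRe_p$. Then the members of $V_j$ have finite support on each $j$-line. Suppose that $(e_p)_p=v_0+\dots+v_n$ with $v_j\in V_j$. Choose $p_n,\dots,p_0$ in this order, so that $v_j$ vanishes at $(q_0,\dots,q_{j-1},p_j,\dots,p_n)$ for all $q_0,\dots,q_{j-1}$. This is possible because fewer than $\aleph_j$ values of $p_j$ are excluded. All $v_j$ vanish at the resulting point $p$, whereas $e_p\neq0$.

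(2) Let $N=\bigoplus_{i<\omega}E_i$ with $E_i$ injective, and let $c\in\prod_pe_pN$. Choose $t\colon\Pi\to\omega$ with $c_p\in E_0\oplus\dots\oplus E_{t(p)}$. There are only $\aleph_n<\mathfrak b$ many $0$-lines. So there is $s\colon\omega\to\omega$ such that, on each $0$-line, $t(p)\leq s(p_0)$ for almost all $p$. Put $c'_p=c_p$ if $t(p)\leq s(p_0)$, and $c'_p=0$ otherwise.

The family $c-c'$ has finite support on each $0$-line, so it belongs to $V_0$. On a $1$-line $\ell$ the coordinate $p_0$ is constant. Thus $e_p\mapsto c'_p$ defines a map from the ideal $\bigoplus_{p\in\ell}Re_p$ to the injective module $E_0\oplus\dots\oplus E_{s(p_0)}$. This map extends to $R$, and so $c'\in V_1$.
\end{proof}

\begin{example}\label{ex:domain}
Assume $\mathfrak b>\aleph_1$. We construct a domain that is not weakly $\Sigma$-cotorsion, although its countable direct sums of injective modules are cotorsion.

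By the Jaffard--Ohm theorem, every lattice-ordered abelian group is the group of divisibility of a B\'ezout domain \cite[Chapter~III]{FS}. Let $A$ be such a domain for the group of continuous maps $P_1\to\mathbb Z$, and let $u\in A$ correspond to the constant map $1$. These maps are bounded, so the field of fractions is $Q=A[u^{-1}]$. The finitely generated ideals of $R=A/uA$ correspond to the maps with values in $\{0,1\}$, and each such ideal has a complement. Hence $R$ is as in Proposition~\ref{prop:plank} with $n=1$.

Let $D=\bigoplus_iE_i$ with $E_i$ injective over $A$. Its submodule $D[u]=\bigoplus_iE_i[u]$ of elements killed by $u$ is a direct sum of injective $R$-modules. Every direct sum of injective $R$-modules arises in this way, by taking injective envelopes over $A$. Since $uD=D$, change of rings gives
\[
\Ext^2_A(T,D)\cong\Ext^2_R(T,D[u])\quad\text{for all $R$-modules }T.
\]

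We claim that $D$ is cotorsion if and only if $D[u]$ has injective dimension at most $1$ over $R$. If $D$ is cotorsion, the groups above vanish, because submodules of free $A$-modules are flat. Conversely, suppose that they vanish, and let $F$ be flat over $A$. The module $(Q\otimes F)/F$ is filtered by $R$-modules, so $\Ext^2_A((Q\otimes F)/F,D)=0$ by Eklof's lemma. Also $\Ext^1_A(Q,D)=\varprojlim^1(D,u)=0$, so $\Ext^1_A(Q\otimes F,D)=0$. It follows that $\Ext^1_A(F,D)=0$.

By the claim and Proposition~\ref{prop:plank}, the domain $A$ has the stated properties.
\end{example}

The last example concerns the free module $R^{(\omega)}$. Uniformization is a standard source of such examples; compare \cite{EM,Tr}.

\begin{example}\label{ex:ladder}
Assume Martin's axiom and $2^{\aleph_0}>\aleph_1$. We construct a ring $R$ that is not $1$-perfect, although $R^{(\omega)}\in\Cot_1$.

For each limit $\gamma<\omega_1$, fix a cofinal set $C_\gamma\subseteq\gamma$ of order type $\omega$. By a theorem of Devlin and Shelah \cite{DS}, any family of maps $c_\gamma\colon C_\gamma\to\omega$ is \emph{uniformized} by some $f\colon\omega_1\to\omega$. This means that $f$ agrees with each $c_\gamma$ at almost all points of $C_\gamma$.

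Let $R\subseteq\mathbb F_2^{\omega_1}$ be the Boolean ring generated by the characteristic functions $e_\alpha$ of the singletons and $h_\gamma$ of the sets $C_\gamma$. Put $J=\bigoplus_\alpha Re_\alpha$ and $I=J+\sum_\gamma Rh_\gamma$. Then $R/I=\mathbb F_2$, and $I/J$ is the direct sum of the simple modules $S_\gamma=Rh_\gamma/\bigoplus_{\alpha\in C_\gamma}Re_\alpha$, which have projective dimension at most $1$. The filtrations $JT\subseteq IT\subseteq T$ show that $N\in\Cot_1$ if and only if $\Ext^1_R(I,N)=0$. This group is the cokernel of the restriction map
\[
\prod_{\alpha<\omega_1}e_\alpha N\longrightarrow\prod_\gamma\Ext^1_R(S_\gamma,N),
\]
where $\Ext^1_R(S_\gamma,N)$ is $\prod_{\alpha\in C_\gamma}e_\alpha N$ modulo the image of $h_\gamma N$. That image contains the finitely supported families.

For $N=R^{(\omega)}$ each $e_\alpha N$ is countable, so the map is onto by uniformization. For $N=J^{(\omega_1)}$, the image of $h_\gamma N$ consists exactly of the finitely supported families. Let $c_\gamma(\alpha)$ be $e_\alpha$ placed in the $\gamma$-th summand of $N$. If some $f$ uniformized this family, Fodor's lemma would give $\gamma\neq\gamma'$ and $\alpha$ with $c_\gamma(\alpha)=f(\alpha)=c_{\gamma'}(\alpha)$, which is impossible. Hence $J^{(\omega_1)}\notin\Cot_1$.
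\end{example}

\begin{corollary}
If ZFC is consistent, each of the following statements, asserted for all rings and modules, is independent of ZFC:
\begin{enumerate}
\item For a fixed $n\geq0$: if $M^{(\omega)}\in\Cot_n$, then $M$ is $n$-$\Sigma$-cotorsion.
\item For a fixed $n\geq0$: if countable direct sums of injective modules lie in $\Cot_n$, then $R$ is left weakly $n$-$\Sigma$-cotorsion.
\item For a fixed $n\geq1$ and any one of conditions (6)--(9) of Theorem~\ref{thm:rings}: that condition implies that $R$ is left $n$-perfect.
\item If $R^{(\omega)}\in\Cot_1$, then $R$ is left $1$-perfect.
\end{enumerate}
\end{corollary}
\begin{proof}
All four statements hold under $\Dia$, by Theorems~\ref{thm:modules}, \ref{thm:rings} and~\ref{thm:weak}. Proposition~\ref{prop:plank} and Example~\ref{ex:domain} give consistent counterexamples to (2), and hence to (1) with $M=R^+$. The rings of Proposition~\ref{prop:plank} also refute (3). Indeed, their cotorsion modules are injective, and a countable direct limit of injective modules is the cokernel of a monomorphism between countable direct sums of them. Example~\ref{ex:ladder} refutes (4).
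\end{proof}

\end{document}
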